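# The cardinalities of undetermined Freese–Nation games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Koppelberg and Shelah studied a game $G_\kappa(A)$ on partial orders and asked in which classes it can be undetermined. We determine the cardinalities in which this happens. For linear orders, when $\kappa^{<\kappa}>\kappa$, they form an interval. It starts at $\kappa^+$ or $\kappa^{++}$ and runs up to $\operatorname{cf}([\kappa^{<\kappa}]^\kappa,\subseteq)$, above which Player I always wins. Relative to large cardinals, ZFC decides neither the value of the lower endpoint nor whether the upper endpoint is attained. We also find the corresponding cardinalities for trees and Boolean algebras.

## 1. Introduction

Throughout, $\kappa$ is regular and uncountable. For a partial order $A$, $R\subseteq A$ and $a\in A$, put $R{\downarrow}a=\{r\in R:r\le a\}$ and $R{\uparrow}a=\{r\in R:r\ge a\}$. Write $R\le_\kappa A$ if every $R{\downarrow}a$ has cofinality $<\kappa$ and every $R{\uparrow}a$ has coinitiality $<\kappa$.

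In $G_\kappa(A)$, Players I and II alternate for $\kappa$ rounds, building an increasing chain of subsets of $A$ of size $<\kappa$. Player II wins the play if its union $R$ satisfies $R\le_\kappa A$. A player *wins on $A$* if that player has a winning strategy. If neither does, $A$ is *undetermined*. Player II wins on every $A$ of size at most $\kappa$.

### Previous results

The game was introduced in [FKS1] to study the $\kappa$-Freese–Nation property, and that connection was developed in [FS]. The best results on its determinacy that I know of are those stated in [FKS2]:

* **(i)** If $\kappa^{<\kappa}=\kappa$, then I wins on every linear order of size $>\kappa$.
* **(ii)** There are undetermined trees and Boolean algebras of size $\kappa^+$. If $\kappa^{<\kappa}>\kappa$, there is an undetermined linear order of size $\kappa^+$.

The proof of (ii) has a gap (I refer to the arXiv version). It uses the tree of initial segments of arbitrary cofinal maps $f_\gamma:\kappa\to\gamma$. Proposition 6(a) there assumes that the proper initial segments of a suitable $f_\delta$ are initial segments of earlier maps. But if $\kappa=\omega_1$ and $2^\omega\ge\omega_2$, the maps can have distinct restrictions to $\omega$, and then II wins on the tree.

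We recover all three existence statements. The size $\kappa^+$ is correct for Boolean algebras, but for trees and linear orders it is independent of ZFC, relative to large cardinals.

### New results

Put
$$\mu=\kappa^{<\kappa}=2^{<\kappa},\qquad \rho=\operatorname{cf}([\mu]^\kappa,\subseteq).$$
Recall that $\mu^{<\kappa}=\mu$, and that $\mu\le\rho\le2^\kappa$ if $\mu>\kappa$.

**Theorem A (ZFC).** There is $\theta\in\{\kappa^+,\kappa^{++}\}$ with the following properties.

1. Undetermined trees exist in exactly the cardinalities $\ge\theta$. Undetermined Boolean algebras exist in exactly the cardinalities $\ge\kappa^+$.
2. Suppose $\mu>\kappa$. Then $\theta\le\mu$, and:
   * every linear order of size $<\theta$ is determined;
   * there is an undetermined linear order of every size $\lambda$ with $\theta\le\lambda<\rho$;
   * Player I wins on every linear order of size $>\rho$.
3. Suppose $\mu>\kappa$. There is also an undetermined linear order of size $\rho$ if $\rho=\mu$, or $\rho$ is singular, or $\rho=\tau^+$ where $\tau$ is regular or $\square_\tau$ holds.

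For a sequence $\bar a=\langle a_\alpha:\alpha<\lambda\rangle$, call $\delta<\lambda$ *$\bar a$-approachable* if it has a cofinal subset $c$ of order type $\kappa$ such that $c\cap\beta\in\{a_\alpha:\alpha<\delta\}$ for all $\beta<\delta$. Let $\mathrm{SA}(\lambda)$ say that, for some $\bar a$, these points are stationary in $\lambda$. Equivalently, Shelah's ideal $I[\lambda]$ contains a stationary set of points of cofinality $\kappa$.

**Theorem B (the endpoints).**

1. There is an undetermined tree of height $\kappa+1$ and size $\kappa^+$ if and only if $\mathrm{SA}(\kappa^+)$ holds.
2. If $\mu\le\kappa^+$ or $\square(\kappa^+)$ holds, then $\theta=\kappa^+$. Hence $\theta=\kappa^{++}$ implies that $\kappa^+$ is weakly compact in $L$.
3. Let $\kappa=\omega_1$. Relative to two supercompact cardinals, it is consistent that $\theta=\omega_3$. Then CH fails, yet all trees and linear orders of size $\aleph_2$ are determined.
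4. Let $\kappa=\omega_1$. Relative to a supercompact cardinal, the theory ZFC + "$\operatorname{cf}\mu=\kappa<\mu$ and $\rho=2^\kappa=\mu^+$" does not decide whether there is an undetermined linear order of size $\rho$.

For example, if $\kappa<\mu<\kappa^{+\kappa}$, then $\rho=\mu$ (see §6), so the sizes of undetermined linear orders are exactly the cardinals in $[\theta,\mu]$. By B(1) and [M], determinacy of $G_{\omega_1}$ on all trees of height $\omega_1+1$ and size $\aleph_2$ is equiconsistent with a cardinal $\sigma$ that is $\sigma^+$-Mahlo. The behaviour of the lower endpoint resembles that of the Ehrenfeucht–Fraïssé game of length $\omega_1$ [MSV, HSV].

### Results used

**F1** (Shelah [S1, 4.4]). Let $\tau$ be regular and uncountable. The limit ordinals below $\tau^+$ of cofinality $<\tau$ form a set in $I[\tau^+]$. In particular, $\mathrm{SA}(\kappa^{++})$ holds. Moreover, this set is a union of $\tau$ sets $S$ each carrying a *partial square*: clubs $D_\delta\subseteq\delta$ ($\delta\in S$) of order type $\le\tau$, any two of which agree below each common limit point.

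**F2** (Shelah's cov vs. pp theorem [S2, II.5.4]; see also [E]). Suppose $\mu>\kappa$. Let $\operatorname{cov}(\mu,\kappa^+,\kappa^+,\kappa)$ be the least size of a family $\mathcal P\subseteq[\mu]^{\le\kappa}$ such that each set in $[\mu]^{\le\kappa}$ is covered by fewer than $\kappa$ members of $\mathcal P$. This number equals $\mu+\sup\operatorname{tcf}(\prod B/J)$. Here $B$ ranges over sets of $\kappa$ regular cardinals cofinal in some $\nu$ with $\operatorname{cf}\nu=\kappa<\nu\le\mu$, and $J$ over proper $\kappa$-complete ideals on $B$ containing the bounded sets.

**F3** (Jensen, Todorčević; see [T]). If a regular $\lambda>\omega_1$ is not weakly compact in $L$, then $\square(\lambda)$ holds.

**F4** (Mohammadpour–Veličković [MV]). Call $N$ *guessing* if the following holds: whenever $b\subseteq N\cap y$ for some $y\in N$, and $b\cap z\in N$ for all countable $z\in N$, there is $g\in N$ with $b=g\cap N$. The following principle, $\mathrm{GM}^+(\omega_3,\omega_1)$, is consistent relative to two supercompact cardinals. For all large regular $\chi$, stationarily many $N\prec H(\chi)$ of size $\omega_2$ with $\omega_2\subseteq N$ are unions of an increasing $\omega_2$-chain of guessing models of size $\omega_1$ that is continuous at cofinality $\omega_1$.

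## 2. Strategies and models

Fix a sufficiently large regular $\chi$ and let $\mathcal H=(H(\chi),\in,<^*)$, where $<^*$ is a well-order. Fix a regular $\chi'$ much larger than $\chi$. A sequence *runs through* a set $N$ if all its proper initial segments belong to $N$.

From now on, a *model* is an $M\prec\mathcal H$ with $\kappa+1\subseteq M$ which is the union of an increasing sequence $\langle M_\xi:\xi<\kappa\rangle$ of sets of size $<\kappa$ that runs through $M$. These are the usual internally approachable models. We use three standard facts:

* Every member of $M$ of size $\le\kappa$ is a subset of $M$.
* Every subset of $M$ of size $<\kappa$ is contained in some $M_\xi$, and $M_\xi\in M$.
* The set $\delta_M=M\cap\kappa^+$ is an ordinal of cofinality $\kappa$, and it lies in every club of $\kappa^+$ that belongs to $M$.

"Almost all models" means all models containing some fixed parameter. A model $M\ni A$ is *good* for $A$ if $A\cap M\le_\kappa A$, and *bad* otherwise. The next lemma is implicit in [FKS2].

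**Lemma 1.** Player II wins on $A$ iff almost all models are good for $A$. Player I wins on $A$ iff almost all models are bad for $A$.

*Proof.* Let $\Sigma$ be a strategy of either player, and let $M\ni A,\Sigma$ be a model. At round $\xi$, let the opponent play the union of $A\cap M_\xi$ and all earlier moves. Each move is definable from $A$, $\Sigma$ and a proper initial segment of $\langle M_\xi\rangle$. So each move is a member, and hence a subset, of $M$. The outcome is therefore $A\cap M$. This proves both forward implications.

Conversely, fix a parameter $p$. At round $\xi$, either player can form the Skolem hull $M_\xi$ of
$$\{p,\kappa,\xi,\langle M_\eta:\eta<\xi\rangle\}\cup\bigcup_{\eta<\xi}M_\eta$$
together with all points played so far, and play $A\cap M_\xi$. The outcome is $A\cap M$ for a model $M\ni p$. ∎

**Lemma 2.** Suppose $N\prec H(\chi')$, $\kappa+1\subseteq N$, $\mathcal H\in N$, $p\in N\cap H(\chi)$, and $q:\kappa\to H(\chi)$ runs through $N$. Then there is a model $M\subseteq N$ such that $p\in M$ and $q$ runs through $M$.

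*Proof.* Let $M_\xi$ be the Skolem hull in $\mathcal H$ of $\{p,\kappa,\xi,q{\restriction}\xi,\langle M_\eta:\eta<\xi\rangle\}\cup\bigcup_{\eta<\xi}M_\eta$. It has size $<\kappa$ and is definable in $H(\chi')$ from parameters in $N$. So it is a subset of $N$. Take $M=\bigcup_{\xi<\kappa} M_\xi$. ∎

**Lemma 3** ([FKS2, Example 1]). If $A$ has a strictly monotone sequence of length $\kappa^+$, then I wins on $A$.

*Proof.* Say $\langle c_\alpha:\alpha<\kappa^+\rangle\in M$ is increasing, and let $\delta=\delta_M$. If $a\in A\cap M$ and $a\le c_\delta$, then the least $\alpha$ with $a\le c_\alpha$ is in $M$. So the chain $\{c_\alpha:\alpha<\delta\}$ is cofinal in $(A\cap M){\downarrow}c_\delta$, and $M$ is bad. ∎

## 3. Passing between trees, linear orders and Boolean algebras

Let $A\in M$ be a tree all of whose nodes have height $<\kappa^+$. Then $A\cap M$ is downward closed. So $M$ is bad for $A$ iff some node outside $M$ has all its predecessors in $M$ and has height of cofinality $\kappa$.

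A *sequence tree on $\lambda$* is a nonempty $T\subseteq{}^{<\kappa^+}\lambda$ closed under initial segments and ordered by extension. For such $T\in M$ the criterion reads:

$(*)$ $M$ is bad for $T$ iff some $t\in T\setminus M$ whose length has cofinality $\kappa$ runs through $M$.

For a set $X$ of $\kappa$-sequences, $T(X)$ denotes the tree consisting of the members of $X$ and their initial segments.

Call two partial orders *equivalent* if almost every model is good for both or bad for both. By Lemma 1, a player wins on one iff that player wins on the other.

**Lemma 4.**

(a) A tree of size $\lambda>\kappa$ on which I does not win is equivalent to a sequence tree on $\lambda$ of size $\lambda$. If the tree has height $\kappa+1$, the sequences can be taken of length $\le\kappa+1$.

(b) An infinite linear order with no monotone $\kappa^+$-sequence is equivalent to a sequence tree on $2$ of the same size.

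(c) If $\mu>\kappa$, every infinite sequence tree on $\mu$ is equivalent to a linear order of the same size.

(d) Every infinite partial order is equivalent to a Boolean algebra of the same size.

Part (b) uses the classical partition tree. Parts (c) and (d) extend Propositions 8 and 11 of [FKS2].

*Proof.* **(a)** Let the tree $A$ have universe $\lambda$. By Lemma 3, all heights are $<\kappa^+$. Let $T$ consist of the initial segments of the increasing enumerations of the sets $\{b:b\le_A a\}$, $a\in A$. Let $M\ni A,T$.

The nodes $t\in T$ of limit length are the enumerations of the sets $\operatorname{pred}(a)$ for $a$ of limit height. Such a $t$ runs through $M$ iff $\operatorname{pred}(a)\subseteq M$. So it suffices to show that, when the height has cofinality $\kappa$, $t\in M$ iff $a\in M$.

Clearly $a\in M$ implies $t\in M$. Suppose $t\in M$ and $a\notin M$. Then more than $\kappa$ nodes have predecessor set $\operatorname{ran}t$. So every model containing $A$ and $t$ is bad for $A$, and I wins, contrary to assumption.

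**(b)** Fix a well-order $\prec$ of $L$. Let $[a,b]$ denote the closed interval with endpoints $a,b$, in either order. Put $a\sqsubseteq b$ if $a$ is the $\prec$-least point of $[a,b]$. Since $[a,c]\subseteq[a,b]\cup[b,c]$, this relation is transitive and the predecessors of each point are linearly ordered, in agreement with $\prec$. So $(L,\sqsubseteq)$ is a tree. It has two further properties:

1. The $\prec$-least point of $[b,b']$ is $\sqsubseteq$-below both $b$ and $b'$.
2. If $a\sqsubset a'\sqsubseteq b$, then $a'$ and $b$ lie on the same side of $a$.

By (2), the predecessors to the left of $b$ form an increasing sequence in $L$, and those to the right form a decreasing one. So all heights are $<\kappa^+$.

Assign to $b$ the binary sequence recording on which side of each predecessor it lies. By (1) this map is injective, and by (2) it sends predecessors to the corresponding initial segments. Thus $(L,\sqsubseteq)$ is isomorphic to a sequence tree on $2$.

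Let $M\ni L,\prec$. Put $R=L\cap M$, and take $b\in L\setminus R$. Let $P=\{a\in R:a\sqsubset b\}$, and split it into the parts $P^-$ and $P^+$ to the left and right of $b$. Since $R$ is $\sqsubseteq$-downward closed, (1) shows that $P^-$ is cofinal in $R{\downarrow}b$ and $P^+$ is coinitial in $R{\uparrow}b$. It remains to show that, under $\sqsubseteq$, $P$ has cofinality $\kappa$ iff one of $P^-,P^+$ does.

The forward direction is clear. Conversely, suppose that $\operatorname{cf}P^-=\kappa$ but $P^-$ is bounded in $P$, say by $a$. Then $P^-$ is the set of predecessors of $a$ to the left of $a$, so $P^-\in M$. The set $U\in M$ of strict upper bounds of $P^-$ in $L$ has coinitiality $\le\kappa$. So $U\cap M$ is coinitial in $U$. As $b\in U$, some $r\in U\cap M$ is below $b$. This contradicts the cofinality of $P^-$ in $R{\downarrow}b$. The case of $P^+$ is symmetric.

**(c)** For infinite cardinals $\nu<\kappa$, the lexicographic order ${}^\nu2$ has no monotone $\kappa$-sequence, and one of these orders has size $>\kappa$. Sum all of them along a suborder of that one. This yields a linear order $<_0$ on $\mu$ with no monotone $\kappa$-sequence. All its subsets have cofinality and coinitiality $<\kappa$.

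Add endpoints $\pm\infty$ to $<_0$. For $Y\subseteq T$, order
$$L_Y=\{t^\frown\langle\varepsilon\rangle:t\in Y,\ \varepsilon=\pm\infty\}$$
lexicographically. For almost all $M$ we have $L_T\cap M=L_Y$, where $Y=T\cap M$.

Let $l=t^\frown\langle\varepsilon\rangle$ with $t\notin Y$, and let $\gamma$ be least with $t{\restriction}\gamma\notin Y$. Then $L_Y{\downarrow}l$ is the ordered sum, over $\xi<\gamma$, of the sets
$$D_\xi=\{m\in L_Y:m{\restriction}\xi=t{\restriction}\xi,\ m(\xi)<_0t(\xi)\}.$$
Each $D_\xi$ contains $(t{\restriction}\xi)^\frown\langle-\infty\rangle$. For every $v\in\mu$ occurring as $m(\xi)$, it has a largest member with that value, namely $(t{\restriction}\xi)^\frown\langle v,+\infty\rangle$. So $D_\xi$ is nonempty and has cofinality $<\kappa$.

Hence $L_Y{\downarrow}l$ has cofinality $\kappa$ iff $\operatorname{cf}\gamma=\kappa$. The same holds for the coinitiality of $L_Y{\uparrow}l$. By $(*)$, $L_T$ is equivalent to $T$.

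**(d)** For $p\in P$, let $x_p$ be the set of upward closed subsets of $P$ containing $p$. For $R\subseteq P$, let $F(R)$ be the algebra generated by $\{x_r:r\in R\}$. Then $|F(P)|=|P|$, and $F(P)\cap M=F(P\cap M)$ for $M\ni P$. For finite $u,v\subseteq P$, the product
$$e(u,v)=\prod_{p\in u}x_p\cdot\prod_{q\in v}(-x_q)$$
is zero iff $p\le q$ for some $p\in u$ and $q\in v$.

We have $F(R)\le_\kappa F(P)$ iff every ideal $b^\perp=\{a\in F(R):a\cdot b=0\}$, $b\in F(P)$, has fewer than $\kappa$ generators. For $b=e(u,v)\ne0$, the zero criterion shows that $b^\perp$ is generated by the $x_r$ with $r\in R{\downarrow}q$, $q\in v$, and the $-x_r$ with $r\in R{\uparrow}p$, $p\in u$. In general $b^\perp$ is a finite intersection of such ideals. So $R\le_\kappa P$ implies $F(R)\le_\kappa F(P)$.

Conversely, if $(-x_q)^\perp$ has fewer than $\kappa$ generators, it is generated by $\{x_r:r\in D\}$ for some $D\subseteq R{\downarrow}q$ of size $<\kappa$. By the zero criterion, $D$ is cofinal in $R{\downarrow}q$. The argument for $R{\uparrow}q$ is dual. ∎

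## 4. The least cardinality

Call $S\subseteq\kappa^+$ *null* if $\delta_M\notin S$ for almost all $M$. As in [FKS2], the null sets form a proper ideal containing the singletons and the set of points of cofinality $\ne\kappa$. The ideal is $\kappa^+$-complete, because a model containing a $\kappa$-sequence of parameters contains each of them.

**Proposition 5.** There is an undetermined Boolean algebra of every size $\lambda\ge\kappa^+$.

*Proof.* By Ulam's theorem, there is a set $S\subseteq\kappa^+$ of points of cofinality $\kappa$ such that neither $S$ nor its complement is null. For $\gamma\in S$, fix a cofinal $c_\gamma\subseteq\gamma$ of order type $\kappa$.

Let $P$ consist of points $u_\alpha$ ($\alpha<\kappa^+$), points $v_\gamma$ ($\gamma\in S$), and $\lambda$ isolated points. The only strict relations are $u_\alpha<v_\gamma$ for $\alpha\in c_\gamma$.

Let $M$ contain these data, and put $\delta=\delta_M$. For $\alpha\ge\delta$, the point $u_\alpha$ is comparable with no point of $P\cap M$. For $\gamma\ge\delta$, the set $(P\cap M){\downarrow}v_\gamma$ is an antichain of size $|c_\gamma\cap\delta|$, and this size is $\kappa$ iff $\gamma=\delta$. So $M$ is bad iff $\delta\in S$. Apply Lemmas 1 and 4(d). ∎

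Call a sequence tree $T$ *thin* if, for each $Y\in[T]^{\le\kappa}$, at most $\kappa$ nodes of length $\kappa$ run through $Y$. If $Y$ witnesses that $T$ is not thin, every model containing $T$ and $Y$ is bad, so I wins.

**Lemma 6.** Suppose $\mathrm{SA}(\kappa^+)$ fails. Let $T$ be a thin sequence tree of size $\le\kappa^+$ whose nodes have length $\le\kappa+1$. Then every model $M\ni T$ is good for $T$.

*Proof.* We may assume $|T|=\kappa^+$. Fix a bijection $h:T\to\kappa^+$ in $M$, and put $\delta=\delta_M$. Suppose $x\in T\setminus M$ has length $\kappa$ and runs through $M$.

The ordinals $h(x{\restriction}\xi)$, $\xi<\kappa$, are cofinal in $\delta$. Otherwise $x$ runs through $h^{-1}[\beta]$ for some $\beta<\delta$, and thinness gives $x\in M$.

For $s\in T$ let
$$r(s)=\{h(s{\restriction}\xi):\xi<\operatorname{lh}s,\ \ h(s{\restriction}\eta)<h(s{\restriction}\xi)\text{ for all }\eta<\xi\}.$$
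Then $r(x)$ is cofinal in $\delta$ and has order type $\kappa$. For $\beta<\delta$ we have $r(x)\cap\beta=r(x{\restriction}\xi)$, where $\xi$ is least with $h(x{\restriction}\xi)\ge\beta$.

So $\delta$ is $\bar a$-approachable for $\bar a=\langle r(h^{-1}(\alpha)):\alpha<\kappa^+\rangle\in M$. But $M$ contains a club with no $\bar a$-approachable point, a contradiction. ∎

**Proposition 7.** Let $\lambda=\kappa^+$ if $\mathrm{SA}(\kappa^+)$ holds, and $\lambda=\kappa^{++}$ otherwise. There is an undetermined tree of height $\kappa+1$ and size $\lambda$.

*Proof.* By F1, $\mathrm{SA}(\lambda)$ holds in either case. Let $\bar a$ witness it, and let $S_0,S_1$ be disjoint stationary sets of $\bar a$-approachable points. For $\delta\in S_0\cup S_1$, let $x_\delta$ be the increasing enumeration of a witnessing cofinal set. Put $T=T(\{x_\delta:\delta\in S_0\})$.

Let $p$ be any parameter that includes these data, and let $i<2$. Choose $N\prec H(\chi')$ with $p,\mathcal H\in N$, $\kappa+1\subseteq N$ and $N\cap\lambda=\delta\in S_i$. Then $x_\delta$ runs through $N$. By Lemma 2, it runs through a model $M\subseteq N$ with $p\in M$. Thus $M\cap\lambda$ is a cofinal subset of $\delta$.

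If $i=0$, then $x_\delta\in T\setminus M$, so $M$ is bad.

If $i=1$, suppose $\gamma\in S_0$ and $x_\gamma$ runs through $M$. Then $\gamma\le\delta$, and so $\gamma<\delta$. Choose $\beta\in M$ with $\gamma<\beta<\delta$, and let
$$T_\beta=T(\{x_\varepsilon:\varepsilon\in S_0\cap\beta\})\in M.$$
If $\lambda=\kappa^+$, then $|T_\beta|\le\kappa$, so $x_\gamma\in M$. Otherwise $|T_\beta|\le\kappa^+$, and $T_\beta$ is thin, because a set of $\kappa$ ordinals has at most $\kappa$ limit points. Lemma 6 again gives $x_\gamma\in M$. So $M$ is good.

By Lemma 1, $T$ is undetermined. ∎

Define $\theta$ to be the least size of an undetermined tree. Then $\theta\in\{\kappa^+,\kappa^{++}\}$.

**Proof of A(1) and B(1).** By Lemma 4(a), there is an undetermined sequence tree on $\theta$ of size $\theta$. Adding one-term sequences does not affect $(*)$. Hence:

$(**)$ For every $\lambda\ge\theta$ there is an undetermined sequence tree on $\lambda$ of size $\lambda$.

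Together with Proposition 5, this proves A(1).

One direction of B(1) is Proposition 7. For the other, suppose $\mathrm{SA}(\kappa^+)$ fails. Take a tree of height $\kappa+1$ and size $\kappa^+$ on which I does not win. The equivalent sequence tree of Lemma 4(a) must be thin, so II wins by Lemma 6. ∎

**Proof of B(2).** If $\mu\le\kappa^+$, let $\bar a$ enumerate $[\kappa^+]^{<\kappa}$ in length $\kappa^+$. For every model $M\ni\bar a$, the set $\{\sup(M_\xi\cap\kappa^+):\xi<\kappa\}$ witnesses that $\delta_M$ is $\bar a$-approachable. So $\mathrm{SA}(\kappa^+)$ holds, and $\theta=\kappa^+$.

Now let $\langle C_\gamma\rangle$ be a $\square(\kappa^+)$-sequence. For limit ordinals, put $\alpha\lhd\gamma$ if $\alpha<\gamma$ is a limit point of $C_\gamma$. By coherence this is a tree order. It has no unbounded chain, since the sequence has no thread. Let $V_\alpha=\{\gamma:\alpha\unlhd\gamma\}$.

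The set $V_\alpha$ is non-null for unboundedly many $\alpha$. Otherwise there are $\beta$ and parameters $p_\alpha$ witnessing that $V_\alpha$ is null for all limit $\alpha\ge\beta$. Take a model $M$ containing $\beta$ and $\langle p_\alpha\rangle$, and choose $\alpha\ge\beta$ with $\alpha\lhd\delta_M$. Then $p_\alpha\in M$ and $\delta_M\in V_\alpha$, a contradiction.

On the other hand, the $\alpha$ for which $V_\alpha$ has null complement form a chain, because any two such sets $V_\alpha$ meet. These $\alpha$ are therefore bounded. So we can fix $\alpha$ such that neither $V_\alpha$ nor its complement is null.

Let $M$ contain $\alpha$ and the square sequence, and put $\delta=\delta_M$. For $\gamma\in V_\alpha\setminus\delta$, the predecessors of $\gamma$ in $V_\alpha\cap\delta$ have a maximum unless $\delta\unlhd\gamma$. In that case they have cofinality $\kappa$. Thus $M$ is bad for the tree $(V_\alpha,\lhd)$ iff $\delta\in V_\alpha$, and this tree is undetermined. The last assertion of B(2) follows from F3. ∎

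**Proof of B(3).** Let $\kappa=\omega_1$ and assume $\mathrm{GM}^+(\omega_3,\omega_1)$. By Lemmas 3 and 4(a,b), it suffices to show that II wins on each sequence tree $T$ of size $\omega_2$ with no chain of size $\omega_2$.

Fix a bijection $h:T\to\omega_2$. Apply F4 to get a chain whose union contains $h$. A closure argument gives a club $C\subseteq\omega_2$ such that each $\delta\in C$ of cofinality $\omega_1$ equals $N\cap\omega_2$ for some guessing $N\prec H(\chi)$ with $h\in N$.

Let $M\ni h,C$ be a model, and take such an $N$ for $\delta_M$. Then $T\cap M=T\cap N$. Suppose $t\in T$ runs through $M$ and its length has cofinality $\omega_1$. Let $b$ be the set of its proper initial segments.

For countable $z\in N$, there is $\xi<\operatorname{lh}t$ such that $b\cap z$ is the set of initial segments of $t{\restriction}\xi$ lying in $z$. So $b\cap z\in N$. Hence $b=g\cap N$ for some $g\in N$, and we may assume $g\subseteq T$.

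By elementarity, $g$ is a chain. So $|g|\le\omega_1$ and $g\subseteq N$. Therefore $t=\bigcup g\in T\cap N\subseteq M$, and $M$ is good. Thus $\theta=\omega_3$, and CH fails by B(2). ∎

## 5. Large linear orders are determined

In §§5–6 we assume $\mu>\kappa$. Let $W(\lambda)$ be the following statement:

> For every sequence $\langle Q_\alpha:\alpha<\lambda\rangle$ in $[\mu]^{\le\kappa}$, there is $Z\in[\lambda]^{\kappa^+}$ with $|\bigcup_{\alpha\in Z}Q_\alpha|\le\kappa$.

By the pigeonhole principle, $W(\rho^+)$ holds.

**Proposition 8.** If $\lambda>\kappa^+$ is regular and $W(\lambda)$ holds, then I wins on every linear order of size $\ge\lambda$. In particular, I wins on every linear order of size $>\rho$.

*Proof.* By Lemmas 3 and 4(b), it suffices to treat a sequence tree $T$ on $2$ of size $\ge\lambda$. Some level $\alpha<\kappa^+$ has at least $\lambda$ nodes. Fix a surjection $e:\kappa\to\alpha$. For $t$ on this level, put
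$$Q_t=\{t{\restriction}e[\xi]:\xi<\kappa\}.$$
All the $Q_t$ lie in $\bigcup_{\xi<\kappa}{}^{e[\xi]}2$, which has size $\le\mu$. So there is a set $Z$ of $\kappa^+$ nodes on level $\alpha$ such that $Q=\bigcup_{t\in Z}Q_t$ has size $\le\kappa$.

Let $M\ni T,Z,e$ be a model. Then $Q\subseteq M$ and $\alpha+1\subseteq M$. Pick $t\in Z\setminus M$, and let $\beta\le\alpha$ be least with $t{\restriction}\beta\notin M$. Since $t$ is binary, $\beta$ is a limit ordinal. We show that $\operatorname{cf}\beta=\kappa$, so that $M$ is bad by $(*)$.

Suppose $\operatorname{cf}\beta<\kappa$. Then there is $D\in M$ with $D\subseteq{}^{<\beta}2$ and $|D|<\kappa$ that contains $t{\restriction}\beta'$ for cofinally many $\beta'<\beta$. Choose $\xi<\kappa$ such that any two incompatible members of $D$ disagree at a point of $e[\xi]$.

If $s\in D$ is not an initial segment of $t$, it is incompatible with some $t{\restriction}\beta'\in D$, and hence with $t{\restriction}e[\xi]$. Therefore
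$$t{\restriction}\beta=\bigcup\{s\in D:s\text{ is compatible with }t{\restriction}e[\xi]\}.$$
Both $D$ and $t{\restriction}e[\xi]$ belong to $M$. So $t{\restriction}\beta\in M$, a contradiction. ∎

## 6. Undetermined linear orders above $\kappa^{<\kappa}$

Call $X\subseteq{}^\kappa\mu$ *free* if there is a function $g$, with fibres of size $\le\kappa$, that assigns to each $x\in X$ a proper initial segment of $x$. Call $X$ *locally free* if all its subsets of size $\le\kappa^{++}$ are free.

**Proposition 9.** If $X$ is locally free and $|X|>\mu$, then $T(X)$ is undetermined.

*Proof.* Let $p$ be any parameter that includes $X$. We find a bad model and a good model containing $p$.

*A bad model.* Take $N\prec H(\chi')$ of size $\mu$ with $p,\mathcal H\in N$ and $(\kappa+1)\cup{}^{<\kappa}\mu\subseteq N$. Any $x\in X\setminus N$ runs through $N$. Lemma 2, applied with $q=x$, gives a bad model.

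*A good model.* Let $\bar a$ witness $\mathrm{SA}(\kappa^{++})$. Build a continuous increasing chain $\langle N_i:i<\kappa^{++}\rangle$ of elementary submodels of $H(\chi')$ of size $\kappa^+$ such that
$$\kappa^+\cup\{p,\mathcal H,\bar a\}\subseteq N_0,\qquad\langle N_j:j\le i\rangle\in N_{i+1}.$$
Put $X_i=X\cap N_i$ and $X^*=\bigcup_iX_i$.

A free set of size $\kappa^{++}$ cannot have all its members running through a set of size $\kappa^+$. So at most $\kappa^+$ members of $X$ run through $N_i$, and they all belong to $X_{i+1}$.

Let $g$ witness that $X^*$ is free. Each $g^{-1}[N_i]$ has size $\le\kappa^+$, so
$$g^{-1}[N_\delta]\subseteq X_\delta$$
for club many $\delta<\kappa^{++}$. Choose such a $\delta$ that is $\bar a$-approachable, and let $c:\kappa\to\delta$ be the increasing enumeration of a witness. The sequence $\langle X_{c(\xi)}:\xi<\kappa\rangle$ runs through $N_\delta$. By Lemma 2, there is a model $M\subseteq N_\delta$ containing $p$ and every $X_{c(\xi)}$.

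Suppose $x\in X$ runs through $M$. Then it runs through $N_\delta$, so $x\in X^*$ and $g(x)\in N_\delta$. Hence $x\in X_\delta$, and so $x\in X_{c(\xi)}$ for some $\xi$.

The set $X_{c(\xi)}\in M$ is free, so there is a witness $g'\in M$. Now $g'(x)\in M$, and its fibre has size $\le\kappa$. So $x\in M$. By $(*)$, $M$ is good. ∎

The construction in the next proof is Shelah's method of obtaining free families from scales; see [S2, Chapter II] and [CFM].

**Proposition 10.** There is a locally free subset of ${}^\kappa\mu$ of every size $\lambda<\rho$. There is one of size $\rho$ in each case listed in Theorem A(3).

*Proof.* For sizes $\le\mu$, take constant functions.

*Step 1: a directed product.* We claim that $\rho\le\operatorname{cov}(\mu,\kappa^+,\kappa^+,\kappa)$. Since $\mu^{<\kappa}=\mu$, we may take a family $\mathcal P$ witnessing this covering number on the underlying set ${}^{<\kappa}\mu$. For each $x:\kappa\to\mu$, some $a\in\mathcal P$ contains $\kappa$ many initial segments of $x$. Then $\operatorname{ran}x\subseteq\bigcup_{s\in a}\operatorname{ran}s$, a set of size $\le\kappa$. This proves the claim. In particular, F2 gives $\rho=\mu$ when $\mu<\kappa^{+\kappa}$.

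Now fix $\tau$ with $\mu\le\tau<\rho$. By F2, there are a set $B$ of $\kappa$ regular cardinals below $\mu$ and a proper ideal $J$ on $B$ such that any $\tau$ members of $\prod B$ have a strict upper bound modulo $J$. After discarding a bounded set, we have $\min B>\kappa^{++}$. In particular $\tau>\kappa^{++}$.

In Steps 2 and 3, either $\lambda=\tau$, or else $\lambda=\tau^+$ and we assume that $\tau$ is regular or $\square_\tau$ holds.

*Step 2: clubs with few initial segments.* For limit $\delta\le\lambda$ of cofinality $\le\kappa^{++}$, we choose clubs $C_\delta\subseteq\delta$ with $0\in C_\delta$ and $|C_\delta|\le\kappa^{++}$, such that for each $\alpha<\lambda$ there are at most $\tau$ sets of the form $C_\delta\cap\alpha$.

If $\lambda=\tau$, any choice of small clubs containing $0$ works.

If $\lambda=\tau^+$, take $D_\delta$ from the $\square_\tau$-sequence, or from one of the $\tau$ partial squares in F1. For $\alpha<\delta$, the set $D_\delta\cap\alpha$ is determined by the partial square used, the largest limit point $\le\alpha$ of $D_\delta$ (if any), and a finite subset of $\alpha$. So it has at most $\tau$ possible values.

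For each limit $\eta\le\tau$, fix a club $E_\eta\subseteq\eta$ of order type $\operatorname{cf}\eta$. Let $C_\delta$ consist of $0$ and the points of $D_\delta$ whose positions lie in $E_{\operatorname{otp}D_\delta}$. Then $C_\delta\cap\alpha$ is determined by $D_\delta\cap\alpha$ and $\operatorname{otp}D_\delta$, as required.

*Step 3: the family.* Choose $f_\alpha\in\prod B$, $\alpha<\lambda$, by recursion. Let $f_\alpha$ be $<_J$-above all earlier functions and above every pointwise supremum $\sup\{f_\beta:\beta\in C_\delta\cap\alpha\}$. These suprema lie in $\prod B$, and there are at most $\tau$ functions to dominate.

We claim that for every $Z\subseteq\lambda$ of size $\le\kappa^{++}$ there are sets $s_\alpha\in J$ ($\alpha\in Z$) such that
$$f_\alpha(b)<f_\beta(b)\quad\text{whenever }\alpha<\beta\text{ are in }Z\text{ and }b\notin s_\alpha\cup s_\beta.$$

We use induction on $\delta=\sup\{\alpha+1:\alpha\in Z\}$. If $Z$ has a maximum $\beta$, apply the inductive hypothesis to $Z\cap\beta$. Then add $\{b:f_\alpha(b)\ge f_\beta(b)\}$ to each $s_\alpha$, and put $s_\beta=\emptyset$.

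Suppose $\delta$ is a limit. For $\gamma\in C_\delta$, let $h_\gamma=\sup\{f_\beta:\beta\in C_\delta,\ \beta\le\gamma\}$. These functions are pointwise nondecreasing in $\gamma$, and $h_\gamma=_Jf_\gamma$.

For consecutive points $\gamma<\gamma'$ of $C_\delta$, apply the inductive hypothesis to $Z\cap[\gamma,\gamma')$. Enlarge the resulting sets within $J$ so that
$$h_\gamma(b)\le f_\alpha(b)<h_{\gamma'}(b)\quad\text{for }b\notin s_\alpha.$$
These inequalities handle pairs from different intervals, which proves the claim.

Enumerate $B$ in order type $\kappa$, so that $f_\alpha\in{}^\kappa\mu$. Given $Z$ as above, choose a coordinate $\xi_\alpha\notin s_\alpha$ for each $\alpha\in Z$. The map $f_\alpha\mapsto f_\alpha{\restriction}(\xi_\alpha+1)$ is injective. Hence $\{f_\alpha:\alpha<\lambda\}$ is locally free.

*Step 4: singular $\rho$.* Write $\rho=\sup_{j<\operatorname{cf}\rho}\rho_j$ with $\rho_j<\rho$. We already have locally free families $\{y_j:j<\operatorname{cf}\rho\}$ and $X_j$ with $|X_j|=\rho_j$. Identify $\mu\times\mu$ with $\mu$, and consider the $\rho$ functions
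$$z_{j,x}(\xi)=(y_j(\xi),x(\xi)),\qquad x\in X_j.$$
Given at most $\kappa^{++}$ of them, take a freeness witness $g$ for the $y_j$ involved, and witnesses $g_j$ for the members of $X_j$ involved. Restrict $z_{j,x}$ to the larger of the lengths of $g(y_j)$ and $g_j(x)$.

This restriction leaves fewer than $\kappa$ possibilities for the pair $(g(y_j),g_j(x))$, and so at most $\kappa$ possibilities for $(j,x)$. Thus the family is locally free. ∎

**Proof of A(2) and A(3).** If $\mu=\kappa^+$, then $\theta=\kappa^+$ by B(2). Otherwise $\theta\le\kappa^{++}\le\mu$.

By Lemmas 3 and 4(b), an undetermined linear order yields an undetermined tree of the same size. So its size is at least $\theta$. Proposition 8 handles sizes above $\rho$.

For $\theta\le\lambda\le\mu$, statement $(**)$ gives an undetermined sequence tree on $\mu$ of size $\lambda$. For the required $\lambda>\mu$, Propositions 9 and 10 give one. Lemma 4(c) converts these trees into linear orders. ∎

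## 7. Independence of the upper endpoint

**Proof of B(4).** Note that $\operatorname{cf}\mu=\kappa<\mu$ implies $\rho>\mu$, by the usual diagonal argument.

*Existence is consistent.* Add $\nu=\kappa^{+\kappa}$ Cohen reals to $L$. In the extension, $\mu=\nu$, $\rho=2^\kappa=\nu^+$, and $\square_\nu$ holds. Theorem A(3) gives an undetermined linear order of size $\rho$.

*Nonexistence is consistent.* We use a simple form of the argument for Chang's conjecture at successors of singular cardinals [LMS, EH]. Assume GCH, let $\sigma>\kappa$ be supercompact, and put $\nu=\sigma^{+\kappa}$.

**Claim.** There is a cardinal $\eta\in[\kappa,\sigma)$ such that $\zeta=\eta^{+\kappa}$ has the following property. For all functions $a_\alpha:\zeta\to\nu$ ($\alpha<\nu^+$), there is $Z\in[\nu^+]^{\zeta^+}$ with $|\bigcup_{\alpha\in Z}\operatorname{ran}a_\alpha|\le\zeta$.

*Proof of the claim.* Otherwise, fix a counterexample $\langle a^\eta_\alpha:\alpha<\nu^+\rangle$ for every $\eta$. Let $j:V\to V'$ witness that $\sigma$ is $\nu^+$-supercompact, and put
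$$b_\alpha=j(a)^\sigma_{j(\alpha)}:\nu\to j(\nu).$$
For $i<\kappa$, let $F(\alpha,i)$ be the function $\eta\mapsto a^\eta_\alpha\cap(\eta^{+i}\times\sigma^{+i})$. By GCH, $F$ takes at most $\sum_{i<\kappa}2^{\sigma^{+i}}=\nu$ values.

Since $\kappa<\sigma$, we have $j(\nu)=\sup_{i<\kappa}j(\sigma^{+i})$. Hence
$$b_\alpha=\bigcup_{i<\kappa}j(F(\alpha,i))(\sigma).$$
So $\bigcup_{\alpha<\nu^+}b_\alpha$ is a union of at most $\nu$ sets of size at most $\nu$. By the closure of $V'$, the set $Z=j[\nu^+]$ shows in $V'$ that $j(a)^\sigma$ is not a counterexample for $\sigma$. This contradicts elementarity and proves the claim.

Force with $\operatorname{Col}(\kappa,\zeta)$ and then add $\nu$ Cohen reals. The collapse is $\kappa$-closed and has size $\zeta^{<\kappa}=\zeta$. So the whole forcing is $\zeta^+$-c.c., preserves $\kappa$, and turns $\zeta^+$ into $\kappa^+$. Counting names gives $\mu=\nu$ and $\rho=2^\kappa=\nu^+$ in the extension.

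By the chain condition, every $\nu^+$-sequence of members of $[\nu]^{\le\kappa}$ in the extension is covered termwise by a ground-model sequence of sets of size $\le\zeta$. The claim therefore gives $W(\nu^+)$ in the extension. By Proposition 8, Player I wins there on every linear order of size $\rho$. ∎

The large cardinal hypotheses in B(3) and B(4) are not claimed to be optimal.
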